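# A noncommutative Markov semigroup containing the diffusions on the Thoma and Kingman simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a quantum Markov semigroup to each generalized regular representation of the infinite symmetric group. It acts on the commutant of the diagonal subgroup and is a scaling limit of completely positive up–down chains. On the commutant of the whole group it becomes the Borodin–Olshanski diffusion on the Thoma simplex. On the multiplication operators it becomes the Ethier–Kurtz diffusion on the Kingman simplex. The two processes are therefore noncommuting observables of one system, and the spectral transform of the representation carries one to the other. We compute the generator, the spectrum and the transition maps. We also prove that, up to a rotation of the parameter, every classical subsystem with an observable of degree two contains one of these two.

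**Keywords:** Quantum Markov semigroups; Infinite symmetric group; z-measures; Thoma simplex; Infinitely-many-alleles diffusion; Virtual permutations

**Contents**

Introduction
1. The abstract formalism
2. The "up" and "down" maps for the symmetric groups
3. The limit semigroup
4. The two diffusions
5. Rigidity
6. The Kingman–Thoma transform

References

## Introduction

Borodin and Olshanski [BO1] constructed diffusions on the Thoma simplex that preserve the z-measures. These measures describe the decomposition of the generalized regular representations $\mathbf T_z$ of Kerov, Olshanski and Vershik [KOV]. In [BO1] the representations supply the stationary distributions, while the dynamics is built from Young diagrams.

Two questions are left. The processes are analogues of Dyson's Brownian motion, so what plays the role of the underlying matrix process? And why do they so closely resemble the diffusions of Ethier and Kurtz [EK], which come from population genetics?

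We answer both questions with one construction. The representation $\mathbf T_z$ carries a canonical noncommutative Markov dynamics, and the two classical processes are its restrictions to commutative subalgebras.

**The representations.** Fix $z\in\mathbb C\setminus\{0\}$ and put $\tau=|z|^2$. Let $G=S_\infty\times S_\infty$ and let $K$ be its diagonal subgroup. The space $H$ of $\mathbf T_z$ is the completion of an increasing chain of subspaces $H_n\cong\ell^2(S_n)$, with embeddings that depend on $z$. Write $G'\subset K'$ for the commutants of the two groups in $H$.

The algebra $G'$ is commutative. For $z\notin\mathbb Z$ it is $L^\infty$ of the z-measure $P_z$ on the Thoma simplex $\Omega$. The algebra $K'$ is not commutative. It also contains the operators of multiplication by functions of the cycle lengths of a virtual permutation, that is, by functions on the Kingman simplex $\nabla$.

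**The semigroup.** The compression $B_n$ of an operator $B\in K'$ to $H_n$ commutes with conjugation by $S_n$. There are two natural maps on such operators. The map $U_n$ compresses from $H_n$ to $H_{n-1}$. The map $D_n$ extends an operator from $n-1$ points to $n$ points and averages over the choice of the $n-1$ points.

We prove that the formula
$$(T(t)B)_n=\exp\bigl(t\,n(n-1+\tau)(D_nU_n-1)\bigr)B_n$$
defines a semigroup of normal completely positive maps of $K'$ (Theorem 3.2). It is the limit of the chains $U_{n+1}D_{n+1}$ in the time scale $n^2$.

For $t>0$ the semigroup maps all of $K'$ into a separable $C^*$-algebra $\mathfrak A$ that does not depend on $z$. This algebra is a noncommutative boundary: its states are the exchangeable states over the space of virtual permutations (Proposition 3.3).

**The two diffusions.** Both $C(\Omega)$ and $C(\nabla)$ are invariant subalgebras of $\mathfrak A$, and they do not commute with each other. The first carries the Borodin–Olshanski diffusion with parameters $(z,\bar z)$. The second carries the Ethier–Kurtz diffusion with parameter $\tau$ (Theorem 4.1). The same semigroup in fact contains all the Borodin–Olshanski diffusions with parameters $(\zeta,\bar\zeta)$, $|\zeta|=|z|$.

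**Rigidity.** The observables of degree two are the $2\times2$ matrices, so a nontrivial self-adjoint one determines a direction on a sphere. The poles lead to $C(\nabla)$, and the equator leads to a circle of copies of $C(\Omega)$. No other direction lies in a commutative invariant subalgebra (Theorem 5.1).

The construction does not cover the complementary series with $z\ne z'$. Proposition 5.2 shows that the corresponding statement is false there.

**The Kingman–Thoma transform.** For $z\notin\mathbb Z$, each of the two subalgebras identifies the space of $K$-fixed vectors with an $L^2$ space. This gives an explicit unitary operator from $L^2$ of the z-measure to $L^2$ of the Poisson–Dirichlet distribution, and it intertwines the two diffusions (Theorem 6.1). Some unitary equivalence is already implied by the known spectra. What is new is that the equivalence is the spectral transform of $\mathbf T_z$. This makes precise, for the dynamics as well as for the measures, the duality suggested in [KOV, §0.6].

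**Earlier work.** The known common framework for the two diffusions is Olshanski's deformation [Ol]. There they are different members of a family, with Jack parameters $1$ and $0$. Petrov [P1] obtained the Ethier–Kurtz process from up–down chains.

The use of a commutation relation to analyze such chains is due to Fulman [F], Petrov [P2], and Féray and Rivera-Lopez [FR]. Section 1 adapts their linear algebra to operator algebras and combines it with the method of intertwiners [BO2]. Classical mixture formulas over a death process appear in [EG] and, for the Thoma simplex, in the work of Korotkikh [Ko] and of Zhou and Zhou [ZZ].

The idea of obtaining classical processes by restricting a quantum one to commutative subalgebras goes back to Biane [Bi]; see also Sato [Sa]. Our algebra $\mathfrak A$ is built like the mean-field algebras of [RW], [LSW], and is a generalized inductive limit in the sense of [BK]. In the mean-field theory the limit is commutative, as in Størmer's theorem [St]. Here it is not, because operators attached to disjoint sets of points need not commute.

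The main new ingredient is Lemma 2.1. It says that the embeddings of [KOV] obey a Pólya urn rule on the whole matrix algebra of $\ell^2(S_n)$.

**Organization of the paper.** In §1 we construct a semigroup from a commutation relation, and in §2 we prove that relation for the symmetric groups. Section 3 realizes the semigroup in $\mathbf T_z$. Section 4 identifies the two diffusions, §5 contains the rigidity results, and §6 treats the transform.

## 1. The abstract formalism

We abbreviate "unital completely positive" to *ucp*. Suppose we are given:

- finite-dimensional $C^*$-algebras $\mathcal A_0=\mathbb C,\mathcal A_1,\mathcal A_2,\dots$;
- ucp maps $D_n:\mathcal A_{n-1}\to\mathcal A_n$ and $U_n:\mathcal A_n\to\mathcal A_{n-1}$;
- numbers $0=\sigma_0<\sigma_1<\cdots$ with $\sum_{n\ge1}\sigma_n^{-1}<\infty$.

The dual of $D_n$ moves states down and the dual of $U_n$ moves them up. Our only assumption is
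$$\sigma_{n+1}(U_{n+1}D_{n+1}-1)=\sigma_n(D_nU_n-1)\quad\text{on }\mathcal A_n,\qquad n\ge1.\tag{1.1}$$
Call this operator $A_n$, and put $A_0=0$. The $n$th *up–down chain* is the ucp map
$$T_n=U_{n+1}D_{n+1}=1+A_n/\sigma_{n+1}.$$

For $k\le n$ write $D_{n,k}=D_n\cdots D_{k+1}$ and $U_{k,n}=U_{k+1}\cdots U_n$. Put $\mathcal P_0=\mathbb C$ and $\mathcal P_k=\ker U_k$ for $k\ge1$.

**Lemma 1.1.** *The maps $D_n$ are injective, and $\mathcal A_n=\bigoplus_{k\le n}D_{n,k}\mathcal P_k$. For $X\in\mathcal P_k$ and $n\ge k$,*
$$A_nD_{n,k}X=-\sigma_kD_{n,k}X,\qquad U_{n+1}D_{n+1,k}X=\Bigl(1-\frac{\sigma_k}{\sigma_{n+1}}\Bigr)D_{n,k}X.\tag{1.2}$$

*Proof.* Use the right side of (1.1) for $A_{n+1}$ and the left side for $A_n$. This gives $A_{n+1}D_{n+1}=D_{n+1}A_n$. Since $A_k=-\sigma_k$ on $\mathcal P_k$, we obtain (1.2).

Suppose the decomposition holds for $\mathcal A_n$. Then $U_{n+1}D_{n+1}$ has no zero eigenvalue. Hence $D_{n+1}$ is injective and $\mathcal A_{n+1}=D_{n+1}\mathcal A_n\oplus\mathcal P_{n+1}$. $\square$

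Let $\mathfrak M$ be the space of bounded sequences $B=(B_n)$ with $B_n\in\mathcal A_n$ and $U_nB_n=B_{n-1}$. Its norm is $\|B\|=\sup\|B_n\|=\lim\|B_n\|$. Positivity in $\mathfrak M$, and in matrices over $\mathfrak M$, is defined termwise. Put
$$r_k(m)=\prod_{n>m}\Bigl(1-\frac{\sigma_k}{\sigma_n}\Bigr).$$
This number is $0$ for $m<k$. For $m\ge k$ it is positive and increases to $1$ as $m\to\infty$.

By Lemma 1.1, each $B\in\mathfrak M$ has unique *coefficients* $B^{(k)}\in\mathcal P_k$ such that
$$B_n=\sum_{k\le n}r_k(n)\,D_{n,k}B^{(k)}\qquad\text{for all }n.\tag{1.3}$$
They depend continuously on $B$ and determine it.

**Lemma 1.2.** *For $X\in\mathcal A_k$, the limits $\langle X\rangle_m=\lim_{N\to\infty}U_{m,N}D_{N,k}X$ exist and define an element $\langle X\rangle\in\mathfrak M$. The map $X\mapsto\langle X\rangle$ is injective and ucp, and $\langle D_{k+1}X\rangle=\langle X\rangle$. Moreover,*
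$$\|\langle X\rangle_n-D_{n,k}X\|\to0,\qquad \|\langle X\rangle\|=\lim_n\|D_{n,k}X\|,\tag{1.4}$$
$$\langle B_m\rangle^{(j)}=r_j(m)B^{(j)}\qquad(B\in\mathfrak M).\tag{1.5}$$

*Proof.* Write $X=\sum_{j\le k}D_{k,j}X_j$ with $X_j\in\mathcal P_j$. By (1.2), the limit exists and equals
$$\sum_{j\le\min(k,m)}r_j(m)D_{m,j}X_j.$$
So $\langle X\rangle$ has coefficients $X_j$ for $j\le k$, and $0$ for $j>k$. This gives injectivity, compatibility with $D_{k+1}$, and (1.5). Since $r_j(n)\to1$, it also gives (1.4). Finally, a limit of ucp maps is ucp. $\square$

Let $\mathcal F=\bigcup_k\langle\mathcal A_k\rangle$, and let $\mathfrak A$ be its norm closure in $\mathfrak M$. Elements of $\langle\mathcal A_k\rangle$ are said to have *degree at most $k$*.

Let $N_t$ be the pure death process that jumps from $n$ to $n-1$ at rate $\sigma_n$ and starts at infinity. It is finite for $t>0$ because $\sum\sigma_n^{-1}<\infty$. Define $T(0)=1$ and
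$$T(t)B=\sum_{m\ge0}\operatorname{Prob}(N_t=m)\,\langle B_m\rangle,\qquad t>0.\tag{1.6}$$

**Proposition 1.3.**

(1) *The maps $T(t)$ form a ucp semigroup on $\mathfrak M$, and $(T(t)B)_n=e^{tA_n}B_n$.*

(2) *For $t>0$ the map $T(t)$ is compact and sends $\mathfrak M$ into $\mathfrak A$.*

(3) *On $\mathfrak A$ the semigroup is strongly continuous. Its generator is the closure of the operator*
$$A\langle X\rangle=\sigma_k\bigl(\langle U_kX\rangle-\langle X\rangle\bigr),\qquad X\in\mathcal A_k,\tag{1.7}$$
*with domain $\mathcal F$. The spectrum consists of the eigenvalues $-\sigma_k$ for which $\mathcal P_k\neq0$, with eigenspaces $\langle\mathcal P_k\rangle$.*

(4) *If $c_n/\sigma_{n+1}\to1$, then for every $F\in\mathfrak A$,*
$$\sup_{t\ge0}\bigl\|T_n^{[c_nt]}F_n-(T(t)F)_n\bigr\|\to0.$$

*Proof.* We have $\sigma_m(r_k(m-1)-r_k(m))=-\sigma_kr_k(m)$. So for the death process started at a finite level $M$, the expectation of $r_k$ at time $t$ is $e^{-\sigma_kt}r_k(M)$. Letting $M\to\infty$ gives
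$$\mathbb E\,r_k(N_t)=e^{-\sigma_kt}.\tag{1.8}$$
By (1.5), it follows that
$$(T(t)B)^{(k)}=e^{-\sigma_kt}B^{(k)}.\tag{1.9}$$
This proves the semigroup law and, with (1.2) and (1.3), the formula in (1).

The series (1.6) is a convex combination of ucp maps of finite rank with values in $\mathcal F$. This completes (1) and proves (2).

The space $\mathcal F$ is dense in $\mathfrak A$ and is the algebraic direct sum of the eigenspaces $\langle\mathcal P_k\rangle$. So the semigroup is strongly continuous on $\mathfrak A$, and $\mathcal F$ is a core. By (1.2) and (1.9), the generator sends $\langle X\rangle$ to $\langle A_kX\rangle$, which is (1.7). By compactness the spectrum consists of eigenvalues, and (1.9) identifies them.

For $F\in\langle\mathcal P_k\rangle$, claim (4) says that $(1-\sigma_k/\sigma_{n+1})^{[c_nt]}\to e^{-\sigma_kt}$ uniformly in $t$, which is true. The general case follows by linearity and density, since all the maps are contractions. $\square$

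## 2. The "up" and "down" maps for the symmetric groups

### 2.1. Operators attached to a subset

For a finite set $M$, let $S_M$ be its permutation group and let $\{e_x\}$ be the standard basis of $\ell^2(S_M)$. A permutation $g$, when regarded as an operator, means the left translation $e_x\mapsto e_{gx}$. We denote by $[x]$ the number of cycles of $x$.

For $I\subset M$, let $x_I\in S_I$ be obtained by erasing the points of $M\setminus I$ from the cycles of $x$. This is the canonical projection of [KOV]. For $g\in S_I$ we have
$$(gx)_I=g\,x_I,\qquad [gx]-[g x_I]=[x]-[x_I].\tag{2.1}$$
Indeed, an orbit of $gx$ agrees with the orbit of $x$ until it enters $I$, and the cycles that avoid $I$ are unchanged.

Thus every $x\in S_M$ is uniquely a product $ur$ with $u\in S_I$ and $r_I=e$. The condition $r_I=e$ means that the points of $I$ lie in distinct cycles of $r$. We obtain
$$\ell^2(S_M)=\ell^2(S_I)\otimes\ell^2(\{r:r_I=e\}).\tag{2.2}$$

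For an operator $X$ on $\ell^2(S_I)$, put $X_I=X\otimes1$. This homomorphism sends the translation by $g\in S_I$ to the translation by $g$. It sends multiplication by $f(u)$ to multiplication by $f(x_I)$. These operators generate the whole matrix algebra, so the embeddings are transitive and compatible with relabelling.

Let $\mathcal A_k$ be the algebra of operators on $\ell^2(S_k)$ that commute with the conjugations $e_x\mapsto e_{gxg^{-1}}$, $g\in S_k$. In particular, $\mathcal A_0=\mathcal A_1=\mathbb C$. For $X\in\mathcal A_k$, the operator $X_I$ makes sense for every $k$-element subset $I\subset M$, whichever way $I$ is labelled.

Write $\mathbf n=\{1,\dots,n\}$. Define $D_nX$ to be the average of $X_I$ over the $(n-1)$-element subsets of $\mathbf n$. By transitivity,
$$D_{n,k}X=\binom nk^{-1}\sum_{I\subset\mathbf n,\ |I|=k}X_I.$$

### 2.2. Adding a point

Let $|M|=n$ and $a\notin M$. Define $V:\ell^2(S_M)\to\ell^2(S_{M\cup a})$ by
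$$Ve_y=\frac1{\sqrt{n+\tau}}\Bigl(z\,e_y+\sum_{m\in M}e_{(m\,a)y}\Bigr).\tag{2.3}$$
In the first term $a$ is a fixed point. In the others $a$ is inserted into a cycle immediately before $m$. These are the isometries that define $\mathbf T_z$ in [KOV, §3].

The map $V$ commutes with left and right translations by $S_M$. It also commutes with multiplication by functions of $x_M$. Hence
$$X_IV=VX_I,\qquad V^*X_I=X_IV^*\qquad(I\subset M).\tag{2.4}$$
For $X\in\mathcal A_{n+1}$ put $U_{n+1}X=V^*XV$, where $M=\mathbf n$ and $a=n+1$. Both $D_n$ and $U_n$ are ucp.

The next lemma treats the case missing from (2.4), where $I$ contains the new point.

**Lemma 2.1.** *Let $X\in\mathcal A_k$ and $I=I'\cup\{a\}$, where $I'\subset M$ and $|I'|=k-1$. Then*
$$(n+\tau)\,V^*X_IV=(k-1+\tau)\,(U_kX)_{I'}+\sum_{m\in M\setminus I'}X_{I'\cup m}.\tag{2.5}$$

*Proof.* Write $\sqrt{n+\tau}\,V=R_0+\sum_{m\in M\setminus I'}R_m$, where
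$$R_0e_y=z\,e_y+\sum_{m\in I'}e_{(m\,a)y},\qquad R_me_y=e_{(m\,a)y}.$$
The range of $R_0$ is supported on the set $\{x:x(a)\in I\}$. The range of $R_m$ is supported on $\{x:x(a)=m\}$. These sets are disjoint, and each is stable under left translations by $S_I$. So $X_I$ has no matrix entries between them, and all cross terms in $V^*X_IV$ vanish.

Fix $m\in M\setminus I'$, and put $s=(m\,a)$ and $J=I'\cup\{m\}$. Factor $y=ur$ with $u\in S_J$ and $r_J=e$. Then
$$sy=(sus)(sr).$$
The permutation $sus\in S_I$ is $u$ with $m$ renamed $a$. The permutation $sr$ is $r$ with $a$ inserted into the cycle of $m$, so $(sr)_I=e$. Therefore, in the factorizations (2.2), $R_m$ relabels the first factor and acts isometrically on the second. This gives $R_m^*X_IR_m=X_J$.

Now factor $y=ur$ with $u\in S_{I'}$ and $r_{I'}=e$. Since $r$ fixes $a$, we also have $r_I=e$. On the first factor, $R_0$ acts as $\sqrt{k-1+\tau}$ times the map (2.3) for the set $I'$. On the second factor it acts as an inclusion. Hence $R_0^*X_IR_0=(k-1+\tau)(U_kX)_{I'}$. $\square$

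**Proposition 2.2.** *Relation (1.1) holds with $\sigma_n=n(n-1+\tau)$.*

*Proof.* Let $X\in\mathcal A_n$. The operator $(n+1)D_{n+1}X$ is a sum of $n+1$ terms $X_I$. For $I=\mathbf n$, (2.4) gives $V^*X_IV=X$. For the subset that omits $j\le n$, Lemma 2.1 gives
$$(n+\tau)V^*X_IV=(n-1+\tau)(U_nX)_{\mathbf n\setminus j}+X.$$
Summing, we obtain
$$\sigma_{n+1}U_{n+1}D_{n+1}X=(2n+\tau)X+\sigma_nD_nU_nX.$$
This is (1.1), because $\sigma_{n+1}-\sigma_n=2n+\tau$. $\square$

For these $\sigma_n$ the product defining $r_k(m)$ telescopes:
$$r_k(m)=\frac{m(m-1)\cdots(m-k+1)}{(m+\tau)(m+\tau+1)\cdots(m+\tau+k-1)}.\tag{2.6}$$

## 3. The limit semigroup

### 3.1. The commutant and the boundary algebra

Let $H$ be the inductive limit of the spaces $H_n=\ell^2(S_n)$ under the maps (2.3). Two-sided translations define the representation $\mathbf T_z$ of $G$ in $H$. The unit vector $\xi\in H_0$ is $K$-fixed. Its image in $H_n$ is
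$$\xi_n=\bigl(\tau(\tau+1)\cdots(\tau+n-1)\bigr)^{-1/2}\sum_{x\in S_n}z^{[x]}e_x.$$

A bounded operator $B$ on $H$ is the same thing as a bounded consistent sequence of compressions $B_n$. Since $H_n$ is invariant under $S_n\times S_n$, the operator $B$ commutes with $K$ exactly when $B_n\in\mathcal A_n$ for all $n$. Therefore
$$\mathfrak M=K',$$
with the same norm and the same positivity.

For $X\in\mathcal A_k$ and $Y\in\mathcal A_l$, define $X*Y\in\mathcal A_{k+l}$ as the average of $X_IY_J$ over disjoint subsets $I,J$ of sizes $k,l$. For $k,l\ge1$, define $X\circ Y\in\mathcal A_{k+l-1}$ in the same way, with the condition $|I\cap J|=1$.

**Proposition 3.1.** *We have $\langle X\rangle\langle Y\rangle=\langle X*Y\rangle$. The space $\mathfrak A$ is a $C^*$-algebra whose structure does not depend on $z$, and it is weakly dense in $K'$.*

*Proof.* Two independent uniform subsets of $\mathbf n$, of sizes $k$ and $l$, intersect with probability at most $kl/n$. Hence
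$$\|D_{n,k}X\cdot D_{n,l}Y-D_{n,k+l}(X*Y)\|\le\frac{2kl}n\|X\|\|Y\|.\tag{3.1}$$
Extend operators on $H_n$ by zero to $H$. Then $B_n\to B$ strongly for every $B$, so (1.4) shows that $D_{n,k}X\to\langle X\rangle$ strongly. Passing to the limit in (3.1) gives the product formula.

The linear relations in $\mathcal F$, the product, the involution and the norm (1.4) do not involve $z$. Finally, by (1.3) and (1.5), each compression of $\langle B_m\rangle$ tends to that of $B$ as $m\to\infty$. Since $\|\langle B_m\rangle\|\le\|B\|$, we have $\langle B_m\rangle\to B$ weakly. $\square$

### 3.2. The main theorem

**Theorem 3.2.** *Let $z\in\mathbb C\setminus\{0\}$.*

(1) *There is a unique family of maps $T(t):K'\to K'$ with $(T(t)B)_n=e^{tA_n}B_n$ for all $n$. It is a weakly continuous semigroup of normal ucp maps and is given by (1.6).*

(2) *For $t>0$ we have $T(t)K'\subset\mathfrak A$. For every state $\varphi$ of $\mathfrak A$, the state $\varphi\circ T(t)$ is given by a density matrix on $H$.*

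(3) *For $F\in\mathfrak A$ we have $\|T_n^{[n^2t]}F_n-(T(t)F)_n\|\to0$, uniformly in $t\ge0$.*

(4) *On $\mathfrak A$ the generator is the closure of (1.7). Its spectrum consists of the simple eigenvalue $0$ and the eigenvalues $-k(k-1+\tau)$, $k\ge2$, of multiplicity $a_k-a_{k-1}$. Here $a_k$ is the number of pairs in $S_k\times S_k$ up to simultaneous conjugation.*

(5) *The vector state of $\xi$ is invariant, and*
$$\|T(t)B-(B\xi,\xi)1\|\le(\tau+2)(\tau+3)\,e^{-2(\tau+1)t}\,\|B\|,\qquad B\in K'.$$

*Proof.* Apply Proposition 1.3. An operator is determined by its compressions, which gives uniqueness. Weak continuity in $t$ follows from boundedness and from the continuity of each compression.

Each map $B\mapsto\langle B_m\rangle$ factors through compression to a finite-dimensional subspace, so it is normal. The series (1.6) converges in norm. This proves (1) and (2). Claims (3) and (4) follow from $\sigma_{n+1}\sim n^2$ and $\dim\mathcal A_k=a_k$.

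The state $B\mapsto B_0=(B\xi,\xi)$ is invariant because $A_0=0$. For $m\le1$ we have $\langle B_m\rangle=B_0\cdot1$. So the left side in (5) is at most $2\|B\|\operatorname{Prob}(N_t\ge2)$. By (1.8) and (2.6),
$$\operatorname{Prob}(N_t\ge2)\le\frac{e^{-\sigma_2t}}{r_2(2)}=\frac{(\tau+2)(\tau+3)}2\,e^{-2(\tau+1)t}.\qquad\square$$

### 3.3. Exchangeable states

The algebras $\operatorname{End}\ell^2(S_n)$ form an increasing chain under $X\mapsto X_{\mathbf n}$. Their union is generated by the cylinder functions on the space of virtual permutations and the left translations. Call a state of the union *exchangeable* if, for each $n$, its restriction to $\operatorname{End}\ell^2(S_n)$ is invariant under conjugation by $S_n$.

**Proposition 3.3.** *The formula $\varphi(\langle X\rangle)=\psi(X)$, for $X\in\mathcal A_k$, is an affine bijection between the states $\varphi$ of $\mathfrak A$ and the exchangeable states $\psi$.*

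*Proof.* Averaging over $S_n$ shows that an exchangeable state is the same as a sequence of states $\psi_n$ of $\mathcal A_n$ with $\psi_nD_n=\psi_{n-1}$. Every state of $\mathfrak A$ gives such a sequence, by Lemma 1.2.

Conversely, such a sequence defines a unital functional $\varphi$ on $\mathcal F$. For every $n\ge k$,
$$|\varphi(\langle X\rangle)|=|\psi_n(D_{n,k}X)|\le\|D_{n,k}X\|.$$
By (1.4), $\varphi$ has norm one, so it extends to a state. $\square$

On the two commutative subalgebras of §4, this bijection becomes Kingman's representation of partition structures [Ki] and the boundary theorem for the Young graph [BO1, §3.6].

### 3.4. The pre-generator

For $x,y\in S_k$, let $\langle x,y\rangle\in\mathcal F$ come from the average, over conjugation, of the matrix unit that sends $e_y$ to $e_x$. These elements span $\mathcal F$. They are indexed by pairs of permutations up to conjugation, that is, by bipartite maps with $k$ edges, not necessarily connected.

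Let $x^a$ be $x$ with the point $a$ erased. From (1.7) and (2.3),
$$A\langle x,y\rangle=\sum_{a=1}^k\bar z^{\,\delta_{x(a),a}}\,z^{\,\delta_{y(a),a}}\,\langle x^a,y^a\rangle-k(k-1+\tau)\langle x,y\rangle.$$
Thus the pre-generator deletes an edge of the map, with a factor $\bar z$ or $z$ for each end of that edge which is a leaf.

Define the square field operator on $\mathcal F$ by
$$2\Gamma(F,F')=A(FF')-(AF)F'-F(AF').$$

**Proposition 3.4.** *For $X\in\mathcal A_k$ and $Y\in\mathcal A_l$ with $k,l\ge1$,*
$$\Gamma(\langle X\rangle,\langle Y\rangle)=kl\,\bigl(\langle X\circ Y\rangle-\langle X\rangle\langle Y\rangle\bigr).\tag{3.2}$$
*In particular, $\Gamma$ does not depend on $z$.*

*Proof.* In the average defining $X*Y$, the last point $a=k+l$ lies in $I$ with probability $k/(k+l)$. In that case (2.4) and (2.5) give
$$(k+l-1+\tau)V^*X_IY_JV=(k-1+\tau)(U_kX)_{I'}Y_J+\sum_{m\in J}X_{I'\cup m}Y_J.$$
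The case $a\in J$ is symmetric. Averaging, we find
$$\sigma_{k+l}U_{k+l}(X*Y)=\sigma_k(U_kX)*Y+\sigma_l\,X*(U_lY)+2kl\,X\circ Y.$$
Now use (1.7) and the identity $\sigma_{k+l}=\sigma_k+\sigma_l+2kl$. $\square$

## 4. The two diffusions

### 4.1. The classical processes

Let $\mathbb Y_n$ be the set of Young diagrams with $n$ boxes. We use the following facts from [BO1, §§3–5, 7].

The Schur functions define continuous functions $s^\circ_\mu$ that span a dense subalgebra of $C(\Omega)$. There are embeddings $\iota_n:\mathbb Y_n\to\Omega$ whose images become dense. If $\dim(\mu,\lambda)$ counts the standard tableaux of shape $\lambda/\mu$, then for fixed $\mu$,
$$\frac{\dim(\mu,\lambda)}{\dim\lambda}=s_\mu^\circ(\iota_n\lambda)+O(1/n)\quad\text{uniformly in }\lambda\in\mathbb Y_n.\tag{4.1}$$

For $(z,z')$ in the principal or complementary series, the Borodin–Olshanski diffusion is generated by the closure of
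$$s^\circ_\nu\mapsto\sum_{\mu\nearrow\nu}\bigl(z+c(\nu/\mu)\bigr)\bigl(z'+c(\nu/\mu)\bigr)s^\circ_\mu-|\nu|(|\nu|-1+zz')s^\circ_\nu.\tag{4.2}$$
Here $c$ is the content of a box. The pairs $(z,\bar z)$ with $z\notin\mathbb Z$ are allowed, and the unique stationary distribution is then $P_z$.

The moment coordinates $q_1,q_2,\dots$ generate the same dense subalgebra, and $q_1=s^\circ_{(2)}-s^\circ_{(1,1)}$. The square field operator of (4.2) satisfies
$$\Gamma(q_i,q_j)=(i+1)(j+1)(q_{i+j}-q_iq_j).\tag{4.3}$$

The Kingman simplex $\nabla$ consists of the sequences $x_1\ge x_2\ge\dots\ge0$ with sum at most $1$, with the product topology. Put $p_1=1$ and $p_k=\sum_ix_i^k$ for $k\ge2$. These functions generate a dense subalgebra of $C(\nabla)$.

The Ethier–Kurtz diffusion, run at twice the speed used in [EK], is generated by the closure of
$$\sum_{k,l\ge2}kl(p_{k+l-1}-p_kp_l)\frac{\partial^2}{\partial p_k\partial p_l}+\sum_{k\ge2}k\bigl((k-1)p_{k-1}-(k-1+\tau)p_k\bigr)\frac{\partial}{\partial p_k}.\tag{4.4}$$
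Its unique stationary distribution is the Poisson–Dirichlet distribution $PD(\tau)$. See [EK], and [Ol, §1.2] for this form of the generator.

### 4.2. The two subalgebras

The algebra $\mathcal A_n$ has two evident commutative subalgebras. Let $\mathcal Z_n$ be the center of the group algebra, acting by convolution. It is spanned by the isotypic projections $E_\lambda$, $\lambda\in\mathbb Y_n$. Let $\mathcal C_n$ consist of the operators of multiplication by class functions. Denote by $Z_n\in\mathcal C_n$ the indicator of the set of $n$-cycles.

For $|w|=1$, put $W e_x=w^{[x]}e_x$. By (2.1), $(W^*XW)_I=W^*X_IW$. Therefore
$$\gamma_w\langle X\rangle=\langle W^*XW\rangle$$
defines an automorphism of $\mathfrak A$.

**Theorem 4.1.**

(1) *The map $s^\circ_\mu\mapsto\langle E_\mu\rangle/\dim\mu$ extends to an embedding of $C^*$-algebras $C(\Omega)\subset\mathfrak A$. The image is weakly dense in $G'$, and $T(t)G'\subset C(\Omega)$ for $t>0$. On $C(\Omega)$ the generator is the closure of (4.2) with $z'=\bar z$.*

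(2) *The map $p_k\mapsto\langle Z_k\rangle$ extends to an embedding of $C^*$-algebras $C(\nabla)\subset\mathfrak A$. The image is invariant under $T(t)$, and the generator on it is the closure of (4.4).*

(3) *The two subalgebras do not commute with each other.*

(4) *Each subalgebra $\gamma_wC(\Omega)$ is invariant under $T(t)$. The generator on it is that of (1), with $z$ replaced by $wz$.*

*Proof.* (1) The operator $D_{n,k}E_\mu$ is the average of the conjugates of a central idempotent of $\mathbb C[S_k]$. It is central. Its value on the $\lambda$-component is its normalized trace there, which is $\dim\mu\cdot\dim(\mu,\lambda)/\dim\lambda$.

By (4.1), for every $X\in\mathcal Z_k$ there is a linear combination $f$ of the functions $s_\mu^\circ$ such that $\|D_{n,k}X-f\circ\iota_n\|\to0$. By (1.4), the correspondence $\langle X\rangle\leftrightarrow f$ is isometric. By (3.1), it is multiplicative. This gives the embedding.

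We next compute $U_{n+1}E_\nu$ for $\nu\in\mathbb Y_{n+1}$. Let $i:\ell^2(S_n)\to\ell^2(S_{n+1})$ be the ordinary inclusion, and let $J=\sum_{m\le n}(m\ \,n{+}1)$ be the Jucys–Murphy element. Then
$$V=(n+\tau)^{-1/2}(z+J)\,i.$$
The operator $J$ is self-adjoint, commutes with $E_\nu$, and acts on the range of $E_\nu(E_\mu)_{\mathbf n}$ as the scalar $c(\nu/\mu)$. Restricting the character $\chi^\nu$ to $S_n$ gives
$$i^*E_\nu\,i=\sum_{\mu\nearrow\nu}\frac{\dim\nu}{(n+1)\dim\mu}\,E_\mu.$$
Combining these facts, we obtain
$$\sigma_{n+1}\,U_{n+1}\frac{E_\nu}{\dim\nu}=\sum_{\mu\nearrow\nu}|z+c(\nu/\mu)|^2\,\frac{E_\mu}{\dim\mu}.$$
So (1.7) becomes (4.2). The span of the $s^\circ_\mu$ is a union of finite-dimensional invariant subspaces, and hence is a core in $C(\Omega)$.

An operator $B$ lies in $G'$ exactly when every $B_n$ commutes with two-sided translations, that is, when $B_n\in\mathcal Z_n$ for all $n$. Both $D_n$ and $U_n$ preserve these subalgebras, so $C(\Omega)\subset G'$. For $B\in G'$ we have $\langle B_m\rangle\in C(\Omega)$. The remaining claims follow from (1.6) and the weak convergence $\langle B_m\rangle\to B$.

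(2) If $x\in S_n$ has cycle lengths $\ell_1\ge\ell_2\ge\cdots$, then
$$(D_{n,k}Z_k)(x)=\sum_i\binom{\ell_i}k\Big/\binom nk=p_k(\ell_1/n,\ell_2/n,\dots)+O(1/n),$$
uniformly in $x$. The points $(\ell_i/n)$ become dense in $\nabla$.

For a partition $\rho$ of $k$, the function $Z_{\rho_1}*Z_{\rho_2}*\cdots$ is nonzero exactly on the cycle types that $\rho$ refines. By triangularity, these functions form a basis of $\mathcal C_k$. As in (1), we obtain an embedding of $C(\nabla)$, under which the polynomials in the $p_k$ correspond to $\bigcup_k\langle\mathcal C_k\rangle$.

The maps $U_k$ preserve multiplication operators, because the vectors $Ve_y$ have disjoint supports. For $k\ge2$,
$$U_kZ_k=\frac{k-1}{k-1+\tau}\,Z_{k-1},\qquad\text{so}\qquad Ap_k=k(k-1)p_{k-1}-\sigma_kp_k.$$
Also $Z_k\circ Z_l=Z_{k+l-1}$, so (3.2) gives $\Gamma(p_k,p_l)=kl(p_{k+l-1}-p_kp_l)$.

All multiplication operators commute. Hence, for $X\in\mathcal C_k$, $Y\in\mathcal C_l$ and $Y'\in\mathcal C_m$,
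$$(l+m)\,X\circ(Y*Y')=l\,(X\circ Y)*Y'+m\,Y*(X\circ Y').$$
By (3.2), $\Gamma$ is a derivation in each argument on the polynomials in the $p_k$. So $A$ is there the second order operator (4.4).

(3) Every operator on $\ell^2(S_n)$ is uniquely a sum $\sum_gf_g\,g$, where the $f_g$ are multiplication operators. Call $f_g\,g$ its *$g$-component*.

Put $S=(1\,2)\in\mathcal Z_2$ and $Z=Z_2$, so that $\langle S\rangle=q_1$ and $\langle Z\rangle=p_2$. The $(1\,2)$-component of $S*Z-Z*S$ is $\frac16[(1\,2),Z_{\{3,4\}}]$. This is nonzero, because multiplication by $(1\,2)$ merges the two cycles of $(1\,3)(2\,4)$. By the injectivity in Lemma 1.2, $[q_1,p_2]\ne0$.

(4) Indicate the parameter by a superscript. From (2.3), $WV^{(z)}=V^{(wz)}W$. Therefore $U^{(z)}_k(W^*XW)=W^*(U_k^{(wz)}X)W$, and (1.7) gives
$$T^{(z)}(t)\,\gamma_w=\gamma_w\,T^{(wz)}(t).\tag{4.5}$$
Now apply (1). $\square$

## 5. Rigidity

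The algebra $\mathcal A_2$ is the full algebra of $2\times2$ matrices. The elements $S$ and $2Z-1$ are two of the Pauli matrices. Conjugation by $W$ rotates $S$ about the axis of $Z$.

**Theorem 5.1.** *Let $\mathcal C\subset\mathfrak A$ be a commutative unital $C^*$-subalgebra invariant under $T(t)$. Suppose that $\mathcal C$ contains a nonscalar element of degree at most two. Then $\mathcal C$ contains either $C(\nabla)$ or one of the subalgebras $\gamma_wC(\Omega)$.*

*Proof.* We may take the given element $\langle X\rangle$ to be self-adjoint, and we may subtract a scalar from it. By (4.5), we may also replace $\mathcal C$ by $\gamma_w^{-1}\mathcal C$ and $z$ by $wz$. This does not affect $C(\nabla)$, which $\gamma_w$ fixes. So we assume
$$X=bZ+cS,\qquad b,c\in\mathbb R,\quad(b,c)\neq(0,0).$$

The algebra $\mathcal C\cap\mathcal F$ is stable under $A$, and hence under $\Gamma$. By (3.2) it contains $\langle Y\rangle$, where $Y=X\circ X\in\mathcal A_3$. Since $\mathcal C$ is commutative, Lemma 1.2 gives $X*Y=Y*X$. That is,
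$$\sum[X_I,Y_J]=0,\tag{5.1}$$
where the sum is over the decompositions $\{1,\dots,5\}=I\sqcup J$ with $|I|=2$.

Take the $g$-component of (5.1) for the cycle $g=(1\,2\,3)$. If $g$ is a product of permutations supported on $I$ and on $J$, then $J=\{1,2,3\}$ and the first permutation is trivial.

The operator $Y$ is an average of six products. Three of them have $g$-component $c^2g$, and the others have none. So the $g$-component of (5.1) is
$$\tfrac12bc^2\,[Z_{\{4,5\}},g].$$
This commutator is nonzero. Indeed, $4$ and $5$ lie in different cycles of $y=(1\,4)(2\,5)$ and in the same cycle of $gy$. Hence $bc=0$.

If $c=0$, then $p_2\in\mathcal C$. The identity $\Gamma(p_2,p_k)=2k(p_{k+1}-p_2p_k)$ shows by induction that $\mathcal C$ contains every $p_k$.

If $b=0$, then $q_1\in\mathcal C$. By Proposition 3.4, formula (4.3) holds for every $z$. It shows in the same way that $\mathcal C$ contains every $q_k$. $\square$

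For $bc\ne0$, the operator $D_{n,2}(bZ+cS)$ on class functions is, up to normalization, the operator of [H] whose eigenvectors give the Jack polynomials. Theorem 5.1 therefore singles out the Jack parameters $0$ and $1$ in this setting.

The restriction $z'=\bar z$ is also necessary.

**Proposition 5.2.** *Let $(z,z')$ belong to the complementary series, with $z\ne z'$, and let $\tau=zz'$. No contraction semigroup on $\mathfrak A$ restricts both to the diffusion (4.2) on $C(\Omega)$ and to the diffusion (4.4) on $C(\nabla)$.*

*Proof.* By (4.2) and (4.4), such a semigroup would satisfy, as $t\to\infty$,
$$\langle S\rangle=q_1\ \longrightarrow\ \frac{z+z'}{1+\tau},\qquad\langle2Z-1\rangle=2p_2-1\ \longrightarrow\ \frac{1-\tau}{1+\tau}.$$
For real $a,b$, the element $\langle aS+b(2Z-1)\rangle$ has norm at most $\sqrt{a^2+b^2}$. Hence the vector formed by the two limits has length at most $1$:
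$$(z+z')^2+(1-\tau)^2\le(1+\tau)^2.$$
This means $(z-z')^2\le0$, which is impossible for distinct real $z,z'$. $\square$

## 6. The Kingman–Thoma transform

For a partition $\rho$ of $k$, let $M_\rho\in C(\nabla)$ be the image under $\langle\,\cdot\,\rangle$ of the indicator of the cycle type $\rho$. This is Kingman's sampling probability: the chance that a sample of size $k$ has allelic partition $\rho$. Write $\ell(\rho)$ for the number of parts of $\rho$, and put
$$(z)_\mu=\prod_{\square\in\mu}(z+c(\square)).$$

**Theorem 6.1.** *Let $z\notin\mathbb Z$. The map $f\mapsto f\xi$ extends to unitary operators from both $L^2(\Omega,P_z)$ and $L^2(\nabla,PD(\tau))$ onto the space $H^K$ of $K$-fixed vectors. The resulting unitary operator*
$$\mathbb F:L^2(\Omega,P_z)\to L^2(\nabla,PD(\tau))$$
*intertwines the Borodin–Olshanski and Ethier–Kurtz semigroups. It is given by*
$$\mathbb F s^\circ_\mu=\frac{(z)_\mu}{k!}\sum_{|\rho|=k}\chi^\mu_\rho\,z^{-\ell(\rho)}M_\rho,\qquad\mu\in\mathbb Y_k.\tag{6.1}$$

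*Proof.* The vector state of $\xi$ is invariant. So its restrictions to the two subalgebras are the stationary distributions $P_z$ and $PD(\tau)$. Hence both maps $f\mapsto f\xi$ are isometries into $H^K$.

For $Y\in\mathcal A_k$, Lemma 1.1 gives $(\langle Y\rangle\xi,\xi)=U_{0,k}Y=(Y\xi_k,\xi_k)$. The Schwarz inequality for the ucp map $\langle\,\cdot\,\rangle$ then yields
$$\|\langle X\rangle\xi\|^2\le(\langle X^*X\rangle\xi,\xi)=\|X\xi_k\|^2.$$
So the vector $\langle X\rangle\xi$ depends only on the class function $X\xi_k$.

Every class function lies in $\mathcal C_k\xi_k$, because no coordinate of $\xi_k$ vanishes. Next, $\sum_xz^{[x]}x$ is the product of the elements $z+J$ over all Jucys–Murphy elements $J$ of $S_k$, including the first one, which is zero. It acts on the $\mu$-component by the scalar $(z)_\mu$. Thus
$$E_\mu\xi_k=f_\mu\,\xi_k,\qquad f_\mu(x)=(z)_\mu\,\frac{\dim\mu}{k!}\,\chi^\mu(x)\,z^{-[x]}.\tag{6.2}$$
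As $(z)_\mu\ne0$, every class function also lies in $\mathcal Z_k\xi_k$.

It follows that both $C(\Omega)\xi$ and $C(\nabla)\xi$ contain $\mathcal F\xi$. By Proposition 3.1, $\mathcal F\xi$ is dense in $K'\xi$. Moreover $K'\xi=H^K$, since for $v\in H^K$ the rank one operator $(\,\cdot\,,\xi)v$ belongs to $K'$. So both isometries are onto, and (6.2) gives (6.1).

Finally, the Schwarz inequality and invariance give
$$\|T(t)B\,\xi\|^2\le(T(t)(B^*B)\xi,\xi)=\|B\xi\|^2.$$
Hence $B\xi\mapsto(T(t)B)\xi$ is a well-defined contraction semigroup on $H^K$. By Theorem 4.1, the two unitary operators identify it with the two diffusion semigroups. $\square$
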